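\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rdet}{R_{\mathrm{det}}}
\newcommand{\Rrand}{R_{\mathrm{rand}}}
\DeclareMathOperator{\delay}{delay}

\title{Sharp Competitive Ratios for Online TCP Acknowledgment\\ with Sum-Monotone Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, Paw{\l}owski, and Umboh (APPROX 2026) studied \emph{Online TCP Acknowledgment} when each batch pays one unit for its acknowledgment plus a general monotone delay cost. They proved that the deterministic competitive ratio on $n$ packets is $\Theta(\log n)$, and asked whether randomization helps.

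We show that it helps exponentially, and we determine the optimal ratio up to a vanishing additive term: it is
\[
\ln\ln n+2\ln\ln\ln n+o(1).
\]
We also show that the deterministic ratio lies between $\lfloor\log_2(n+1)\rfloor$ and $\lceil\log_2(n+1)\rceil$, which determines it exactly when $n+1$ is a power of two.

Our randomized algorithm also applies to the Parking Permit problem with $K$ permit types. There it is $(\ln K+\ln\ln K+o(1))$-competitive, which closes the constant additive gap left by Coester and Turoczy (ESA 2026).
\end{abstract}

\section{Introduction}

In the \emph{Online TCP Acknowledgment} problem of Dooly, Goldman, and Scott~\cite{DGS}, packets arrive over time and a receiver decides when to acknowledge them. One acknowledgment costs $1$ and clears all pending packets, so waiting saves acknowledgments at the price of delay. A solution that clears batches $\sigma_1,\dots,\sigma_m$ at times $t_1,\dots,t_m$ pays
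\begin{equation}\label{eq:obj}
m+\sum_{i=1}^m\delay(\sigma_i,t_i).
\end{equation}

\paragraph{Additive and Maximum Delay.}
When a batch pays the total waiting time of its packets, the optimal competitive ratio is $2$ for deterministic algorithms~\cite{DGS} and $e/(e-1)$ for randomized ones~\cite{Seiden,KKR}. Constant ratios are also known when each batch pays its longest waiting time~\cite{DGS}, even with submodular service costs~\cite{LRLT}, and when only the longest wait in the whole input is charged~\cite{AB}.

\paragraph{Sum-Monotone Delay.}
In the \emph{sum-monotone} model, the delay cost in~\eqref{eq:obj} may be any function that is non-decreasing in the batch and in time. Bhore, Paw{\l}owski, and Umboh~\cite{BPU} proved that the deterministic ratio is then $\Theta(\log n)$. Their algorithm sets a budget for each batch from offline optima of suffixes of the input, and their analysis gives the ratio $14\log_2 n$. They left the randomized ratio open. We know of no previous sublogarithmic upper bound, and no super-constant lower bound, for randomized algorithms.

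\paragraph{Parking Permits.}
The lower bound of~\cite{BPU} comes from Meyerson's Parking Permit problem~\cite{Meyerson}, whose ratios with $K$ permit types are $\Theta(K)$ for deterministic and $\Theta(\log K)$ for randomized algorithms. Online path augmentation has a similar gap between its deterministic integral and fractional ratios~\cite{NUW}. Recently, Coester and Turoczy~\cite{CT} showed that the deterministic Parking Permit ratio is exactly $K$, and that the randomized ratio lies between $\ln K+\ln\ln K+o(1)$ and $\ln K+\ln\ln K+2+o(1)$. The transfer to TCP Acknowledgment in~\cite{BPU} relies on one particular deterministic adversary, and a general online reduction was posed there as an open problem.

\medskip
This leaves two questions about the model.

\begin{question}
What is the randomized competitive ratio for sum-monotone delays?
\end{question}

\begin{question}
What is the precise deterministic ratio, and how simple can an optimal algorithm be?
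\end{question}

\subsection{Our Contributions}

Let $\Rdet(n)$ and $\Rrand(n)$ be the optimal deterministic and randomized ratios for sum-monotone instances with at most $n$ packets. The adversary is oblivious. Section~\ref{sec:prelim} states the model in full.

\paragraph{Randomized Algorithms.}
Our main result answers the first question.

\begin{theorem}\label{thm:rand}
As $n\to\infty$, we have $\Rrand(n)=\ln\ln n+2\ln\ln\ln n+o(1)$.
\end{theorem}

The algorithm knows neither $n$ nor any future delay costs. The lower bound holds even if $n$ and the delay function are known, and the delay cost is a concave function of the longest wait in the batch.

\paragraph{Deterministic Algorithms.}
For the second question, a fixed sequence of budgets suffices. The algorithm observes only the cost of its own pending batch.

\begin{theorem}\label{thm:det}
For every $n\ge1$,
\[
\lfloor\log_2(n+1)\rfloor\le\Rdet(n)\le\lceil\log_2(n+1)\rceil.
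\]
The ratio $\lceil\log_2(n+1)\rceil+1$ is achievable without knowing $n$.
\end{theorem}

\paragraph{Parking Permits.}
The algorithm behind Theorem~\ref{thm:rand} also improves the upper bound of~\cite{CT}, matching their lower bound up to $o(1)$.

\begin{theorem}\label{thm:ppp}
The randomized competitive ratio for Parking Permit with $K$ types is $\ln K+\ln\ln K+o(1)$.
\end{theorem}

Finally, Proposition~\ref{prop:reduction} gives the online reduction asked for in~\cite{BPU}.

\subsection{Our Techniques}

\paragraph{Budgets as Permits.}
As in~\cite{BPU}, we acknowledge a batch when its cost reaches a budget. If a budget $b$ runs out between two packets, then any batch containing both costs at least $b$. A budget thus behaves like a permit whose expiry is learned only when it happens. Our deterministic algorithm uses the budgets $2,4,2,8,2,4,2,16,\dots$. They spend equally on all scales, like the restart schedule of Luby, Sinclair, and Zuckerman~\cite{LSZ}.

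\paragraph{Randomized Upper Bound.}
We start from the primal-dual algorithm of Coester and Turoczy~\cite{CT}, which builds on~\cite{Meyerson,BN}. It grows the unexpired mass of each permit type multiplicatively from a small additive seed, and rounds without loss. We add three ideas. First, the growth rate increases with the price, and the seed of a type shrinks while much dearer types hold most of the mass. This absorbs the cost of seeding. Second, the smaller seed hurts only when expensive mass expires, and we charge the damage to the expired mass. Third, we use a very fine grid of budgets, so that many neighboring types grow together during one batch of the optimum.

\paragraph{Lower Bounds.}
With a logarithmic delay function, the cost of a batch is essentially determined by its largest gap between arrivals. The deterministic bound then follows by splitting at the largest gap. For the randomized bound, we draw the gaps independently from a distribution that makes every online algorithm pay at least $1$ per packet in expectation. The distribution is scale-invariant, which gives a recursion for the offline cost per packet. Recursions over separated scales underlie the Parking Permit lower bounds~\cite{Meyerson,CT}; here we need the savings from a continuum of scales.

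\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem Setup.}
Packets $1,\dots,n$ arrive at times $a_1\le\dots\le a_n$. An acknowledgment at time $t$ clears the batch $\sigma$ of pending packets that have arrived by $t$. The \emph{cost} of this batch is $1+\delay(\sigma,t)$, where $\delay\ge0$ and $\delay(\sigma,t)\le\delay(\sigma',t')$ whenever $\sigma\subseteq\sigma'$ and $t\le t'$. We write $\OPT$ for the minimum total cost. An algorithm is $\rho$-competitive if its expected cost is at most $\rho\cdot\OPT$ on every instance.

For $t\ge a_i$, let
\[
c_i(t)=1+\delay(\{\ell\ge i:a_\ell\le t\},t).
\]
Our algorithms evaluate these functions only up to the current time. We assume that delay accrues with time: on every input, $c_i$ is continuous and $c_i(a_i)=1$. In particular, $\OPT\le n$. These conventions are implicit in~\cite{BPU}, where a batch is closed when its cost equals a budget and the analysis uses $\OPT\le n$.

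\paragraph{Services.}
The \emph{service} $(i,b)$ opens at packet $i$ with budget $b\ge1$, and acknowledges at the first time $T\ge a_i$ with $c_i(T)=b$. If there is no such time, then $T=\infty$ and, as in~\cite{BPU}, the service closes at the end of the input. It \emph{covers} the packets $j\ge i$ with $a_j\le T$. Whether it covers $j$ is known at time $a_j$.

\begin{lemma}\label{lem:service}
The service $(i,b)$ costs at most $b$. If it does not cover a packet $j>i$, then in any solution, a batch containing both $i$ and $j$ costs at least $b$.
\end{lemma}
\begin{proof}
The first claim holds by definition. For the second, we have $T<a_j$. The batch contains $\{\ell\ge i:a_\ell\le T\}$ and is acknowledged after $T$, so it costs at least $c_i(T)=b$.
\end{proof}

\begin{remark}
Continuity is used only for Lemma~\ref{lem:service}. The cost may jump, provided the algorithm can acknowledge just before a jump. Some convention of this kind is necessary. Let a batch have delay cost $2n$ if two of its arrival times differ by a non-integer, and $0$ otherwise. On the input $1,2,\dots,n$ we have $\OPT=1$. Either an algorithm pays at least $(n-1)/2$ there in expectation, or some packet $j<n$ is not acknowledged before time $j+\frac12$ with probability at least $\frac12$. In the latter case it pays at least $n$ in expectation on the input $1,\dots,j,j+\frac12$, where $\OPT=2$.
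\end{remark}

\paragraph{Hard Instances.}
Both lower bounds use the following instances. Fix $\varepsilon>0$ and let $f(x)=1+\varepsilon\ln(1+x)$. A batch whose first packet is $i$ costs $f(t-a_i)$ when acknowledged at time $t$. The \emph{height} of the gap between packets $j$ and $j+1$ is $g_j=f(a_{j+1}-a_j)$. Any heights $g_j\ge1$ can be realized by suitable arrival times.

The height of an interval $\{i,\dots,j\}$ of packets is $\max\{1,g_i,\dots,g_{j-1}\}$. Let $V$ be the minimum total height of a partition of the packets into intervals.

\begin{lemma}\label{lem:height}
On a hard instance, $\OPT\le(1+\varepsilon\ln n)V$.
\end{lemma}
\begin{proof}
Acknowledge each interval of the partition at its last arrival. For $i<j$ we have $1+a_j-a_i\le n\max_{i\le\ell<j}(1+a_{\ell+1}-a_\ell)$. So an interval of height $h\ge1$ costs at most $h+\varepsilon\ln n\le(1+\varepsilon\ln n)h$.
\end{proof}

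\section{Deterministic Algorithms}

In this section we prove Theorem~\ref{thm:det}.

\subsection{The Ruler Algorithm}

Let $\nu(r)$ be the exponent of the largest power of two dividing $r$. The \emph{Ruler} algorithm opens a service whenever an arriving packet is not covered, and gives its $r$-th service the budget $2^{\nu(r)+1}$.

\begin{lemma}\label{lem:ruler}
If an algorithm opens at least $m$ services and the first $m-1$ have the Ruler budgets, then $\OPT\ge m$.
\end{lemma}
\begin{proof}
Call the packets $p_1<\dots<p_m$ that open the first $m$ services \emph{leaders}. It suffices to show that a batch containing $d+1$ leaders $p_r,\dots,p_{r+d}$ costs at least $d+1$. This is clear for $d=0$. Otherwise some $r'\in\{r,\dots,r+d-1\}$ is divisible by $2^{\lfloor\log_2d\rfloor}$. Service $r'$ has budget at least $2^{\lfloor\log_2d\rfloor+1}\ge d+1$ and does not cover $p_{r'+1}$. Now apply Lemma~\ref{lem:service}.
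\end{proof}

Since $2^{\nu(r)+1}=2+\sum_{k=1}^{\nu(r)}2^k$, a run with $m$ services costs at most
\begin{equation}\label{eq:ruler}
2m+\sum_{k\ge1}2^k\lfloor m/2^k\rfloor\le m(\lfloor\log_2m\rfloor+2).
\end{equation}
By Lemma~\ref{lem:ruler}, the ratio of Ruler is at most $\lfloor\log_2n\rfloor+2=\lceil\log_2(n+1)\rceil+1$.

If the bound $n$ is known, put $q=\lceil\log_2(n+1)\rceil$ and $m_0=2^{q-1}$. Use the Ruler budgets for the first $m_0-1$ services and budget $1$ afterwards. If fewer than $m_0$ services are opened, then~\eqref{eq:ruler} gives ratio at most $q$. Otherwise $\OPT\ge m_0$. The first $m_0-1$ budgets sum to $(q-1)m_0$, since each of the $q-1$ values of $\nu$ contributes $m_0$. The remaining services cost at most $n-m_0+1\le m_0$ in total. So the ratio is again at most $q$.

\subsection{Lower Bound}

\begin{lemma}\label{lem:split}
For all heights $g_1,\dots,g_{n-1}\ge1$ and every integer $q\ge0$, we have $\sum_jg_j\ge qV+n-2^q$.
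\end{lemma}
\begin{proof}
We use induction on $n$. For $q=0$ the claim follows from $g_j\ge1$, and for $n=1$ it reads $2^q\ge q+1$. Otherwise, split the packets at a gap of maximum height $g$, and let $V'$ and $V''$ be the values of the two sides. Then $V\le g$ and $V\le V'+V''$. Applying the hypothesis with $q-1$ to both sides gives
\[
\sum_jg_j\ge g+(q-1)(V'+V'')+n-2^q\ge qV+n-2^q.\qedhere
\]
\end{proof}

As $\Rdet$ is non-decreasing, it suffices to show $\Rdet(n)\ge q$ for $n=2^q-1$. We release the packets of a hard instance one at a time. After the algorithm acknowledges packet $j<n$ at cost $b_j$, we release packet $j+1$ at the later time for which $g_j=(1+\varepsilon)b_j$. If the algorithm ever lets the cost of a batch exceed $qn$, it has ratio at least $q$ however the input continues. Otherwise, by Lemmas~\ref{lem:split} and~\ref{lem:height}, it pays at least
\[
\frac{1+\sum_jg_j}{1+\varepsilon}\ge\frac{qV}{1+\varepsilon}\ge\frac{q\cdot\OPT}{(1+\varepsilon)(1+\varepsilon\ln n)}.
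\]
Letting $\varepsilon\to0$ completes the proof of Theorem~\ref{thm:det}.

\section{Randomized Algorithms}

We first give an algorithm for a leasing problem that captures both services and parking permits. We then apply it to TCP Acknowledgment, and finally prove the matching lower bound.

\subsection{Leases with Unknown Expiry}

\begin{definition}[Leasing Instance]
There are requests $1,\dots,n$ and $K$ types with prices $0<b_1<\dots<b_K$. The \emph{lease} $(i,k)$ can be bought at request $i$ for $b_k$, and covers an interval of requests starting with $i$. When request $j$ arrives, the algorithm learns which leases $(i,k)$ with $i<j$ cover it, including those it did not buy. It must then hold or buy a lease covering $j$.
\end{definition}

\begin{definition}[Benchmark]
A \emph{benchmark} partitions the requests into intervals $I$ and gives each a type $k(I)$, such that $(i,\ell)$ covers $j$ for all $i\le j$ in $I$ and all $\ell\ge k(I)$. Its cost is $\sum_Ib_{k(I)}$.
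\end{definition}

Throughout, $K$ is sufficiently large and all implied constants are absolute. Put
\[
S=\ln K,\qquad H=K/S,\qquad M=S^4,\qquad\gamma=(\ln S)/S.
\]
For a parameter $\lambda\in[1,S]$, define
\[
\delta_k=\frac1{H+k},\qquad s_k=\ln\bigl(\lambda(H+k)\bigr),\qquad
\Gamma_k=\sum_{\ell:\,b_k\le b_\ell<Mb_k}(b_k/b_\ell)^{s_K}.
\]
Here $\delta_k$ is the seed of type $k$ and $s_k$ is its growth rate. The quantity $\Gamma_k\ge1$ is a weighted count of the types priced at or just above $b_k$. We will use that
\begin{equation}\label{eq:params}
\delta_ke^{s_k}=\lambda,\qquad S-\ln S\le s_k\le\ln(\lambda K)+\frac1S,\qquad\Delta:=\sum_k\delta_k\le\ln(1+S).
\end{equation}
In particular, $s_k=(1+O(\gamma))S$ for all $k$.

\begin{proposition}\label{prop:lease}
Suppose $b_{k+1}\ge e^{1/S^2}b_k$ for all $k<K$. There is a randomized online algorithm whose expected cost is at most $\ln(\lambda K)+O(\gamma)$ times the cost of any benchmark that satisfies $\lambda\Gamma_{k(I)}\ge S-1$ for all $I$. It buys one lease at each uncovered request, and no others.
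\end{proposition}

\subsubsection{Algorithm Description}

The algorithm deterministically maintains a \emph{mass} $x_{i,k}$ for each lease and a variable $y_j$ for each request, all initially zero. While request $j$ is processed, let $x_k$ be the total mass of the type-$k$ leases covering $j$, and let
\[
w_k=1+\frac1S-\sum_{\ell:\,b_\ell\ge Mb_k}x_\ell.
\]
On the arrival of request $j$, it does the following.
\begin{enumerate}
\item While $\sum_kx_k<1$, increase $y_j$ continuously, and increase each $x_{j,k}$ (and hence $x_k$) according to
\begin{equation}\label{eq:update}
b_k\frac{dx_{j,k}}{dy_j}=s_kx_k+\delta_kw_k.
\end{equation}
\item If no lease bought so far covers $j$, buy one lease, choosing $(j,k)$ with probability $x_{j,k}/\sum_\ell x_{j,\ell}$.
\end{enumerate}
An earlier lease that covers $j$ also covers $j-1$. So, inductively, $\sum_kx_k\le1$ at all times, and $w_k\ge1/S$. The loop therefore terminates, with $\sum_kx_k=1$.

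\subsubsection{Analysis}

Let $P=\sum_{i,k}b_kx_{i,k}$ and $Y=\sum_jy_j$. Step~2 is the rounding of~\cite{CT}. We include its proof, which does not need expiries to be known in advance.

\begin{lemma}\label{lem:round}
Each lease $(j,k)$ is bought with probability $x_{j,k}$. Hence the expected cost is $P$.
\end{lemma}
\begin{proof}
The purchased leases cover disjoint intervals. By induction on $j$, the probability that $j$ is covered on arrival is therefore the total mass of the earlier leases covering it, which is $1-\sum_\ell x_{j,\ell}$. So a purchase is needed with probability $\sum_\ell x_{j,\ell}$. Thus Step~2 is well defined and has the claimed probabilities.
\end{proof}

Next we bound the rate of spending.

\begin{lemma}\label{lem:rate}
$P\le(\ln(\lambda K)+O(\gamma))\,Y$.
\end{lemma}
\begin{proof}
Summing~\eqref{eq:update} over $k$ and collecting the coefficient of each $x_\ell$ gives
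\[
\frac{dP}{dY}=\frac\Delta S+\Bigl(1-\sum_\ell x_\ell\Bigr)\Delta+\sum_\ell x_\ell\Bigl(s_\ell+\sum_{k:\,b_k>b_\ell/M}\delta_k\Bigr).
\]
Comparison with an integral gives $\sum_{k>\ell}\delta_k\le s_K-s_\ell$. At most $1+S^2\ln M$ types $k\le\ell$ have $b_k>b_\ell/M$. Each has $\delta_k\le S/K$, so together they contribute at most $1/S$. The last bracket is thus at most $s_K+1/S$, and so is $\Delta$. Hence $dP/dY\le\Delta/S+s_K+1/S$, and~\eqref{eq:params} finishes the proof.
\end{proof}

For an interval $I$, let $y(I)=\sum_{j\in I}y_j$. Let $P_I$ be the part of $P$ due to leases whose last covered request lies in $I$.

\begin{lemma}\label{lem:interval}
If $I$ is a benchmark interval of type $k$ and $\lambda\Gamma_k\ge S-1$, then
\[
y(I)\le\bigl(1+O(\gamma/S)\bigr)b_k+2P_I/S^3.
\]
\end{lemma}
\begin{proof}
We may assume that $y(I)=e^\alpha b_k$ with $\alpha\ge0$. Write $I=\{p,\dots,q\}$. Call type $\ell$ \emph{near} if $b_k\le b_\ell<Mb_k$, and \emph{high} if $b_\ell\ge Mb_k$. Let $u$ be the high mass covering $q$ after $q$ is processed. Let $d$ be the mass of the high leases whose last covered request is in $\{p,\dots,q-1\}$. While $I$ is processed, the high mass covering the current request is at most $u+d$. So throughout this period, every near type $\ell$ satisfies
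\[
w_\ell\ge w_k\ge w:=\max\{1/S,\ 1+1/S-u-d\}.
\]

For near $\ell$, let $z_\ell$ be the type-$\ell$ mass added so far during $I$. By the definition of a benchmark, all of it covers the current request. As a function of the amount of $y$ accumulated in $I$, it therefore satisfies $z_\ell(0)=0$ and $b_\ell z_\ell'\ge s_\ell z_\ell+\delta_\ell w$. Integrating, at the end of $I$ we have
\begin{equation}\label{eq:growth}
z_\ell\ge w\,\frac{\delta_\ell}{s_\ell}\bigl(e^{s_\ell y(I)/b_\ell}-1\bigr).
\end{equation}
The inequality $x\ge1+\ln x$ gives $y(I)/b_\ell\ge1+\alpha-\ln(b_\ell/b_k)$. Since $\delta_\ell e^{s_\ell}=\lambda$, it follows that
\[
\delta_\ell e^{s_\ell y(I)/b_\ell}\ge\lambda e^{s_1\alpha}(b_k/b_\ell)^{s_K}.
\]
The final values $z_\ell$ of the near types sum to at most $1-u$. Summing~\eqref{eq:growth} over these types yields
\begin{equation}\label{eq:key}
\frac{\lambda\Gamma_k}{s_K}\,e^{s_1\alpha}\le\frac{1-u}{w}+\frac\Delta{s_1}.
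\end{equation}
Here $\lambda\Gamma_k/s_K\ge1-O(\gamma)$ and $\Delta/s_1=O(\gamma)$.

If $d\le1/S$, then $w\ge1-u$. So~\eqref{eq:key} gives $e^{s_1\alpha}\le1+O(\gamma)$, that is, $\alpha=O(\gamma/S)$, as required.

If $d>1/S$, we use $w\ge1/S$ in~\eqref{eq:key} to get $e^{s_1\alpha}\le2S$, and hence $e^\alpha\le2$. The leases counted in $d$ give $P_I\ge dMb_k\ge S^3b_k$. So $y(I)\le2b_k\le2P_I/S^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lease}]
Let $C$ be the cost of the benchmark. Since $\sum_IP_I=P$, Lemma~\ref{lem:interval} gives $Y\le(1+O(\gamma/S))C+2P/S^3$. The factor in Lemma~\ref{lem:rate} is at most $2S$, so
\[
(1-4/S^2)P\le\bigl(\ln(\lambda K)+O(\gamma)\bigr)\bigl(1+O(\gamma/S)\bigr)C.
\]
Thus $P\le(\ln(\lambda K)+O(\gamma))C$, and we conclude by Lemma~\ref{lem:round}.
\end{proof}

\subsection{Upper Bound for TCP Acknowledgment}

We first assume that an upper bound on $\OPT$ is known.

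\begin{corollary}\label{cor:known}
There are a constant $L_*$ and a non-decreasing function $\rho(L)=\ln L+2\ln\ln L+o(1)$ with the following property. For each $L\ge L_*$, some randomized algorithm $\mathcal R_L$ covers the packets by services whose expected total budget is at most $\rho(L)\cdot\OPT$ whenever $\OPT\le e^L$.
\end{corollary}
\begin{proof}
Let $K\ge2$ be the least integer with $K/\ln^2K\ge L+2$. Then $K=(1+o(1))L\ln^2L$. Take $\lambda=1$ and $b_k=e^{k/S^2}$, and let the lease $(i,k)$ be the service $(i,b_k)$.

Give an optimal batch of cost $c\in[1,e^L]$ the type $k=\lfloor S^2\ln c\rfloor+1$. Then $c<b_k\le e^{1/S^2}c$ and $k\le K-S^2$. By Lemma~\ref{lem:service}, this defines a benchmark, and its cost is at most $e^{1/S^2}\OPT$. Since $S\le s_K\le S+1/S$, each of its types satisfies
\[
\Gamma_k\ge\sum_{i=0}^{\lfloor S^2\rfloor}e^{-is_K/S^2}\ge\int_0^{S^2}e^{-xs_K/S^2}\,dx=\frac{S^2}{s_K}(1-e^{-s_K})\ge S-1.
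\]
Proposition~\ref{prop:lease} now gives the ratio $e^{1/S^2}(\ln K+O(\gamma))=\ln L+2\ln\ln L+o(1)$. Taking the running supremum makes this non-decreasing without changing its asymptotics.
\end{proof}

We remove the assumption by guessing $L$ with a random offset.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rand}]
Fix an integer $r_0\ge\sqrt{L_*}$. Draw $U$ uniformly from $[0,1]$, and set $L_r=(r+U)^2$ for integers $r\ge r_0$. Let $\OPT_j$ be the optimum for the first $j$ packets, which is non-decreasing in $j$ and is known at time $a_j$. When packet $j$ is not covered, find the least $r$ with $\OPT_j\le e^{L_r}$, and let a copy of $\mathcal R_{L_r}$ choose the budget. This copy starts, with fresh randomness, at the first packet for which it is consulted, and is shown all later packets.

Condition on $U$ and on the randomness of the earlier copies. If copy $r$ is used, it is responsible for a fixed interval of packets, ending at the last $j$ with $\OPT_j\le e^{L_r}$. By monotonicity, this interval has optimum at most $\min\{\OPT,e^{L_r}\}$. So the budgets chosen by the copy have expected sum at most $\rho(L_r)\min\{\OPT,e^{L_r}\}$.

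Put $\Lambda=\ln\OPT$. At most one copy that is used has $L_r\ge\Lambda$, and all of them have $L_r\le\bar L:=(\max\{\sqrt\Lambda,r_0\}+1)^2$. Moreover,
\[
\E\sum_{r:\,L_r<\Lambda}e^{L_r}\le\int_0^{\sqrt\Lambda}e^{x^2}dx\le\int_0^{\sqrt\Lambda}e^{x\sqrt\Lambda}\,dx\le\frac{\OPT}{\max\{1,\sqrt\Lambda\}}.
\]
The ratio is therefore at most $\rho(\bar L)(1+1/\max\{1,\sqrt\Lambda\})$. This is bounded for bounded $\Lambda$, and equals $\ln\Lambda+2\ln\ln\Lambda+o(1)$ as $\Lambda\to\infty$. Since $\Lambda\le\ln n$, the bound follows.
\end{proof}

\subsection{Lower Bound}

Consider the hard instance whose heights are independent, with
\[
\Pr[g_j>x]=1/x\qquad(x\ge1).
\]

\subsubsection{The Online Cost}

\begin{lemma}\label{lem:online}
Every deterministic online algorithm has expected cost at least $n$.
\end{lemma}
\begin{proof}
Charge each batch to its last packet. Packet $n$ is charged at least $1$. For $j<n$, condition on $g_1,\dots,g_{j-1}$. Let $t$ be the time at which the algorithm would acknowledge $j$ if nothing further arrived, and put $\theta=f(t-a_j)$. If $\theta$ is finite, then $g_j>\theta$ with probability $1/\theta$, and in that case $j$ is charged at least $\theta$. So its expected charge is at least $1$. If $\theta=\infty$, the batch containing $j$ costs at least $g_j$. Since $\E g_j=\infty$, the expected cost is infinite unless this case has probability zero.
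\end{proof}

\subsubsection{The Offline Cost}

Extend the instance to an infinite sequence of packets. For $B\ge1$, cut it at every gap of height greater than $B$, and call the pieces \emph{$B$-blocks}. They are independent and identically distributed, and the number of packets in each is geometric with mean $B$. Define the cost per packet
\[
\mu(B)=\E[V(\text{a $B$-block})]/B\in(0,1].
\]
The expected number of blocks that meet the first $n$ packets is $1+(n-1)/B$. Whether a block does so is determined by the preceding blocks. Partitioning each block separately and using Wald's identity, we find that the first $n$ packets satisfy
\begin{equation}\label{eq:wald}
\E V\le(n+B)\,\mu(B).
\end{equation}

To obtain a recursion for $\mu$, define $V_u$ for $u\in(0,1]$ like $V$, except that a single-packet interval costs $u$ instead of $1$. Let
\[
\phi_Q(u)=\E[V_u(\text{a $Q$-block})]/Q\le u.
\]

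\begin{lemma}\label{lem:scale}
For $B,Q\ge1$ we have $\mu(BQ)\le\phi_Q(\mu(B))$. Moreover, $\mu$ is non-increasing and tends to $0$.
\end{lemma}
\begin{proof}
Contract every $B$-block to one packet and divide the remaining heights by $B$. Since $\Pr[g_j>xB\mid g_j>B]=1/x$, the contracted sequence has the original distribution. It is independent of the contents of the $B$-blocks, and the first $BQ$-block becomes the first $Q$-block.

Take a partition of this $Q$-block that attains $V_{\mu(B)}$, and undo the contraction. A part with at least two packets becomes an interval whose height is $B$ times as large. A singleton becomes a $B$-block, which we partition optimally at conditional expected cost $B\mu(B)$. Hence $BQ\,\mu(BQ)\le B\cdot Q\,\phi_Q(\mu(B))$.

Since $\phi_Q(u)\le u$, the function $\mu$ is non-increasing. Let $\mu_\infty$ be its limit, and let $J$ be the size of a $2$-block. Then $\phi_2(u)\le\frac12\E\min\{Ju,2\}$, so $\mu_\infty\le\frac12\E\min\{J\mu_\infty,2\}$. As $J$ has mean $2$ and is unbounded, this forces $\mu_\infty=0$.
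\end{proof}

The next lemma measures how much the optimum saves by merging unusually long runs of low gaps.

\begin{lemma}\label{lem:saving}
As $s\to\infty$, we have $\phi_{e^s}(1/s)\le1/s-(1-o(1))\,se^{-s}$.
\end{lemma}
\begin{proof}
Put $Q=e^s$, and extend the sequence of heights in both directions. Almost surely all heights are distinct. The \emph{cluster} of gap $j$ is the $g_j$-block containing it. It has height $g_j$, and we write $N_j$ for its number of packets. Distinct gaps have distinct clusters, and any two clusters are nested or disjoint. Call gap $j$ and its cluster \emph{good} if
\[
s^2\le g_j\le Q\qquad\text{and}\qquad sg_j\le N_j\le(s+\sqrt s)g_j.
\]
Call them \emph{selected} if they are good and no larger good cluster contains this one.

We partition each $Q$-block into its selected clusters and singletons. Compared with using only singletons, gap $j$ saves
\[
Z_j=(N_j/s-g_j)\,\mathbf 1[j\text{ is selected}].
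\]
The sequence $(Z_j)$ is stationary, non-negative and bounded. Its sum over a $Q$-block depends only on that block. By the renewal-reward theorem, the expected saving per block is $Q\,\E Z_0$. Hence $\phi_Q(1/s)\le1/s-\E Z_0$.

To estimate $\E Z_0$, condition on $g_0=\beta\in[s^2,Q]$. All $o(1)$ terms below are uniform in $\beta$.

\emph{The saving from a good gap.} The size $N_0$ is a sum of two independent geometric variables with mean $\beta$. For an integer $m=(s+v)\beta$ with $0\le v\le\sqrt s$,
\[
\Pr[N_0=m]=\frac{m-1}{\beta^2}\Bigl(1-\frac1\beta\Bigr)^{m-2}\ge(1-o(1))\,\frac s\beta\,e^{-s-v}.
\]
Here we used $1-1/\beta\ge e^{-1/(\beta-1)}$ and $\beta\ge s^2$. The saving for this $m$ is $v\beta/s$. The possible values of $v$ form a grid of mesh $1/\beta$ in $[0,\sqrt s]$, and $\int_0^\infty ve^{-v}dv=1$. Therefore
\begin{equation}\label{eq:good}
\E\bigl[(N_0/s-\beta)\,\mathbf 1[0\text{ is good}]\bigm|g_0=\beta\bigr]\ge(1-o(1))\,e^{-s}\sum_vve^{-v}=(1-o(1))\,\beta e^{-s}.
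\end{equation}

\emph{A good gap is selected with probability $1-o(1)$.} Condition also on the endpoints of the cluster, and suppose it is good. The heights of its two bounding gaps are independent and conditioned only to exceed $\beta$. The heights beyond them keep their original distribution. With probability $(1+3/\sqrt s)^{-2}=1-o(1)$, both bounding heights exceed $(1+3/\sqrt s)\beta$.

Suppose this happens and a larger good cluster, of height $\beta'$, contains ours. It contains a bounding gap, so $\beta'\ge(1+3/\sqrt s)\beta$. For $s\ge9$ this gives $N_0\le(s+\sqrt s)\beta\le(s-\sqrt s)\beta'$. The larger cluster has at least $s\beta'$ packets, so it extends ours by at least $\beta'\sqrt s/2$ packets on one side.

Choose the integer $r$ with $2^{r-1}<\beta'\le2^r$, and note that $1\le r\le2s$. On that side, the first $\lceil2^r\sqrt s/4\rceil-1$ heights beyond the bounding gap are all at most $2^r$. For a fixed side and a fixed $r$, this has probability at most $2e^{-\sqrt s/4}$. A union bound gives $8se^{-\sqrt s/4}=o(1)$, as claimed.

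Combining this with~\eqref{eq:good} and integrating against the density $\beta^{-2}$ of $g_0$, we obtain
\[
\E Z_0\ge(1-o(1))\,e^{-s}\int_{s^2}^{e^s}\frac{d\beta}\beta=(1-o(1))\,se^{-s}.\qedhere
\]
\end{proof}

It remains to solve the recursion.

\begin{lemma}\label{lem:solve}
As $\tau\to\infty$, we have $1/\mu(e^\tau)\ge\ln\tau+2\ln\ln\tau-o(1)$.
\end{lemma}
\begin{proof}
Let $s(\tau)=1/\mu(e^\tau)$. By Lemma~\ref{lem:scale}, it is non-decreasing and tends to infinity. Set $\tau_0=0$ and $\tau_{r+1}=\tau_r+s(\tau_r)$, and write $s=s(\tau_r)$ and $s'=s(\tau_{r+1})$. Lemmas~\ref{lem:scale} and~\ref{lem:saving} give $1/s'\le1/s-(1-o(1))se^{-s}$ as $r\to\infty$. Hence $s'-s\ge(1-o(1))s^3e^{-s}$.

The function $\Psi(x)=e^x/x^2$ is convex for $x>0$, and $\Psi'(x)=(1-2/x)\Psi(x)$. So
\[
\Psi(s')-\Psi(s)\ge\Psi'(s)(s'-s)\ge(1-o(1))\,s=(1-o(1))(\tau_{r+1}-\tau_r).
\]
Summing gives $\tau_r\le(1+o(1))\Psi(s(\tau_r))$. Since $x=o(\Psi(x))$ and $\Psi$ is increasing for $x\ge2$, every $\tau\in[\tau_r,\tau_{r+1})$ satisfies
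\[
\tau\le\tau_r+s(\tau_r)\le(1+o(1))\,\Psi(s(\tau)).
\]
Taking logarithms, $s(\tau)\ge\ln\tau+2\ln s(\tau)-o(1)$. In particular, $s(\tau)\ge\ln\tau$ for large $\tau$. Substituting this into the right-hand side proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rand}]
Take $\varepsilon=1/\ln^2n$ and $B=n/\ln n$. By Lemma~\ref{lem:height}, inequality~\eqref{eq:wald} and Lemma~\ref{lem:solve},
\[
\E[\OPT]\le\Bigl(1+\frac1{\ln n}\Bigr)^2n\,\mu(B)\le\frac n{\ln\ln n+2\ln\ln\ln n-o(1)}.
\]
Averaging Lemma~\ref{lem:online} over the random choices of a $\rho$-competitive algorithm gives $n\le\rho\,\E[\OPT]$. The bound follows.
\end{proof}

\section{The Parking Permit Problem}

In Parking Permit, a permit of type $k\in\{1,\dots,K\}$ costs $C_k>0$ and is valid for $D_k$ consecutive days from its purchase. Requested days are revealed online, and each must be covered by a valid permit.

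We use the following decomposition of an optimal solution. Repeatedly take the first unassigned request and a permit covering it, and assign to this permit all unassigned requests it covers. This partitions the requests into intervals, each contained in a different optimal permit.

\begin{proof}[Proof of Theorem~\ref{thm:ppp}]
Coester and Turoczy~\cite[Theorem~3]{CT} proved that every randomized algorithm has ratio at least $\ln K+\ln\ln K+o(1)$.

For the upper bound, let $S=\ln K$. Round every cost up to an integer power of $e^{1/S^2}$, and discard dominated and duplicate types, so that costs and durations both strictly increase. Restore the number of types to $K$ by adding copies of the longest permit at successively higher powers of $e^{1/S^2}$.

The result is a leasing instance. The decomposition above gives a benchmark of cost at most $e^{1/S^2}$ times the optimum, since a permit that is at least as long and is bought no earlier expires no earlier. Apply Proposition~\ref{prop:lease} with $\lambda=S$. Its condition holds because $\Gamma_k\ge1$. The ratio is at most
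\[
e^{1/S^2}\bigl(\ln(SK)+O(\gamma)\bigr)=\ln K+\ln\ln K+O\Bigl(\frac{\ln\ln K}{\ln K}\Bigr).\qedhere
\]
\end{proof}

We close with the online reduction. A TCP algorithm does not announce when it will acknowledge, but doubling makes this information unnecessary.

\begin{proposition}\label{prop:reduction}
For every set of permit types there is a sum-monotone delay function with the following property. Any $\rho$-competitive TCP algorithm for it yields an $8\rho$-competitive Parking Permit algorithm on the same request sequences. The reduction is deterministic, and applies to both deterministic and randomized algorithms.
\end{proposition}
\begin{proof}
Scale the costs so that $\min_kC_k=1$. As in~\cite{BPU}, let $F(x)=\min_kC_k(1+x/D_k)$, and let a batch with first arrival $a$ cost $F(t-a)$ at time $t$. The function $F$ is continuous, strictly increasing and unbounded, and $F(0)=1$. Since $F(D_k)\le2C_k$, the decomposition above shows that the TCP optimum is at most twice the Parking Permit optimum.

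Pass every request to the TCP algorithm. Suppose the request on day $t$ is not covered by the permits bought or scheduled so far. Let $a$ be the first arrival in the batch it joins, and put $v=F(t-a)$. Choose $x$ with $F(x)=2v$ and a type $k$ attaining the minimum in $F(x)$. Schedule $\lfloor x/D_k\rfloor+1$ consecutive permits of type $k$, starting on day $t$. They cost at most $2v$ and cover all days in $[t,t+x]$.

If a later request of the same batch is uncovered, its day $t'$ exceeds $t+x$, so $F(t'-a)>2v$. The values $v$ within one batch therefore at least double each time, and the last is at most the cost of the batch. Hence, for every outcome of the TCP algorithm's random choices, the permits cost at most four times what it pays.
\end{proof}

\section{Conclusion}

For sum-monotone delays, we determined the randomized competitive ratio up to $o(1)$, and placed the deterministic ratio in an interval of length at most one. The same randomized algorithm gives the Parking Permit ratio up to $o(1)$.

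Several questions remain. Our randomized algorithm evaluates the costs of batches that it did not form, whereas Ruler observes only its own batch. Is a sublogarithmic ratio possible with this weaker feedback? Coester and Turoczy~\cite{CT} conjecture that their lower bound is exactly tight for every $K$, and Theorem~\ref{thm:ppp} confirms this only asymptotically. Finally, it would be interesting to know whether treating budgets as leases also works for Joint Replenishment and Multi-Level Aggregation with sum-monotone delays.

\end{document}
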